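\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Pow}{\mathrm{Pow}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mi}{\mathit}

\begin{document}

\title[The Exact Complexity of Theories of Affine Geometries]{The Exact Complexity of First-Order and Modal Theories of Affine Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Tarski, real affine space with the \emph{betweenness} relation $\beta$ has a decidable first-order theory. Aiello and van Benthem (2002) asked what becomes of this theory when arbitrary unary predicates are added. Kuusisto, Meyers and Virtema (2013) proved that with one such predicate, the theory of $(\R^n,\beta)$ is $\Pi^1_1$-hard for $n\geq2$, and the theory of $(T,\beta)$ is $\Sigma^0_1$-hard for every $T\subseteq\R^n$ that extends linearly in $\mathrm{2D}$. We replace both bounds by optimal ones. The first theory is $\Pi^2_1$-complete, and so lies beyond the analytical hierarchy. The second is always $\Pi^1_1$-hard, and it is $\Pi^2_1$-hard as soon as $T$ contains a solid triangle, however irregular the rest of $T$ may be. For $(\R^n,\beta)$ we show that $\Pi^2_1$-completeness already holds for the modal logic of betweenness with a single proposition letter. We also classify the quantifier alternation fragments of the theory of $(\R^n,\beta)$: the $\exists^*$ and $\forall^*$ fragments are decidable, the $\forall^*\exists^*$ fragment is $\Pi^1_1$-complete, and the $\exists^*\forall^*$ fragment is $\Pi^2_1$-complete.
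\end{abstract}

\maketitle

\section{Introduction}

In Tarski's approach to geometry, a space is a first-order structure whose elements are points. The affine part of the geometry is carried by one ternary relation $\beta$, where $\beta(s,t,u)$ means that $t$ lies on the closed segment from $s$ to $u$. The first-order theory of $(\R^n,\beta)$ is decidable \cite{Tarski}. To speak about regions as well as points, one adds unary predicates. Aiello and van Benthem \cite{AvB} asked for a description of the resulting theory of the plane, that is, of the monadic $\Pi^1_1$-theory of $(\R^2,\beta)$. They expected it to be decidable.

Kuusisto, Meyers and Virtema \cite{KMV} showed that it is not. For $T\subseteq\R^n$, let $\Th(T)$ be the set of first-order sentences true in $(T,\beta,P)$ for every $P\subseteq T$. They proved by tiling arguments that $\Th(\R^n)$ is $\Pi^1_1$-hard for $n\geq2$, and that $\Th(T)$ is $\Sigma^0_1$-hard whenever $T$ \emph{extends linearly in $\mathrm{2D}$}, a local density condition recalled in Section \ref{structures}. They gave no upper bounds, and we know of no later improvement of either result. They also proposed looking for better behaviour in natural fragments of the language, with modal logics of space in mind.

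In this article we determine the exact complexity of the theory that Aiello and van Benthem asked about. \emph{For every $n\geq2$, the theory $\Th(\R^n)$ is $\Pi^2_1$-complete}. It is thus as hard as universal third-order arithmetic, and belongs to no class $\Pi^1_m$. If the whole first-order language is available, there is a simple reason to expect this: once coordinates are introduced, a subset of the plane is a binary relation on the real field. Most of our work goes into showing that the lower bound needs very little of the language and very little of the space.

As for the language, the lower bound holds for the modal logic of betweenness of \cite{AvB}, even with one proposition letter (Theorem \ref{main}). The formulae of this logic are built from a single set by Boolean operations and the operation of joining two sets by segments. There are no names for points and no equality. We are not aware of an earlier proof that the modal logic of $(\R^2,\beta)$ is undecidable, with any number of letters. We also find the complexity of every quantifier alternation fragment of $\Th(\R^n)$ (Theorem \ref{alternation}). The bound $\Pi^1_1$ of \cite{KMV} turns out to be exact for $\forall^*\exists^*$-sentences, while $\exists^*\forall^*$-sentences already have the full complexity.

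As for the space, $\Th(T)$ is $\Pi^1_1$-hard for every $T$ that extends linearly in $\mathrm{2D}$ (Theorem \ref{linear}). This is optimal, since $\Th(\Q^2)$ is $\Pi^1_1$-complete. Moreover, $\Th(T)$ is $\Pi^2_1$-hard for every $T$ that contains a solid triangle (Theorem \ref{triangle}). No regularity of $T$ is assumed. The difficulty is that $T$ may also contain continuum many incomplete triangles, which cross one another and which first-order logic cannot tell from solid ones. We construct a single predicate that exhibits a Dedekind gap in all of them at once.

The closest results outside geometry concern addition. Halpern \cite{Halpern} proved that Presburger arithmetic with a unary predicate is $\Pi^1_1$-complete. Horbach, Voigt and Weidenbach \cite{HVW} studied its alternation fragments, and obtained $\Sigma^1_1$-hardness of satisfiability with one alternation, also over the reals. Our Corollary \ref{halfline} gives $\Sigma^2_1$-hardness for the reals. Je\.z and Okhotin \cite{JO} used positional notation to show that solvability of equations over sets of integers is $\Sigma^1_1$-complete, and Section \ref{equations} proves a counterpart for sets of reals. A logic of a different kind with $\Sigma^2_1$-complete satisfiability is HyperCTL$^*$ \cite{FKTZ}.

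For background on the betweenness modality see \cite{vBB}, and for a complete hybrid logic of the real line see \cite{GZ}. The modality is associative, and many logics of an associative modality are undecidable \cite{KNSS,Knudstorp}. Knudstorp's theorem \cite{Knudstorp} covers those that are valid in $(\Pow(\N),\cup)$. The logic of $(\R^n,\beta)$ is not among them, since it contains Carath\'eodory's law that a join of $n+2$ copies of a set is included in the join of $n+1$ copies.

Section \ref{prelim} fixes the notation and quotes the results we use. Section \ref{equations} reduces existential third-order arithmetic to equations over sets of reals. In Section \ref{modal} we express these equations by modal formulae and prove the main theorem. Section \ref{general} deals with the structures $(T,\beta)$, and Section \ref{prefixes} with quantifier alternation.

\section{Preliminaries}\label{prelim}

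\subsection{Geometric structures and unary expansion classes}\label{structures}

We work in ZFC. For $x,y\in\R^n$, let $[x,y]$ be the convex hull of $\{x,y\}$, so that $\beta(x,z,y)$ iff $z\in[x,y]$. We call $[x,y]$ a \emph{segment} if $x\neq y$. A \emph{triangle} is the convex hull of three non-collinear points. A \emph{flat} is a translate of a linear subspace, which is called its \emph{direction}. The formula $\mi{collinear}(x,y,z)$ is the disjunction stating that one of the three points lies between the other two.

Let $T\subseteq\R^n$ be nonempty. As in \cite{KMV}, the \emph{unary expansion class} of $(T,\beta)$ consists of the structures $(T,\beta,P)$ with $P\subseteq T$. Its first-order theory is $\Th(T)$. A sentence is \emph{satisfiable over $T$} if it holds in some member of the class. Thus $\varphi\in\Th(T)$ iff $\neg\varphi$ is not satisfiable over $T$.

The following notions are also from \cite{KMV}. A set $S$ is a \emph{linearly regular $2$-dimensional flat} if it lies in a plane but not in a line, is dense in every line through two of its points, and contains the common point of any two distinct such lines that meet. A set $T$ \emph{extends linearly in $\mathrm{2D}$} if it includes the intersection of such a set $S$ with an open ball centred at a point of $S$. Examples are $\Q^n$ and $\mathbb{A}^n$ for $n\geq2$, where $\mathbb{A}$ is the field of real algebraic numbers.

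\subsection{The modal logic of betweenness}

\emph{Modal formulae} are built from proposition letters by Boolean connectives and a binary modality $\langle B\rangle$. A valuation assigns subsets of $\R^n$ to the letters. The formula $\langle B\rangle(\varphi,\psi)$ holds at $x$ iff $\beta(y,x,z)$ for some $y$ satisfying $\varphi$ and some $z$ satisfying $\psi$. So the modality denotes the \emph{join}
\[
X\cdot Y:=\bigcup\{\,[x,y]\mid x\in X,\ y\in Y\,\}.
\]
We write modal formulae as set terms, using $\cup$, $\cap$, $\setminus$, the complement $\overline{X}$ and the join. A formula is \emph{satisfiable} over $\R^n$ if its value is nonempty under some valuation, and \emph{valid} if its value is always $\R^n$. By reusing variables in the truth definition, one translates a modal formula with one letter into an equality-free first-order $\{\beta,P\}$-formula with three variables.

A \emph{condition} is a Boolean combination of inclusions between modal formulae. The set $X\cdot\R^n$ is empty if $X$ is empty, and is $\R^n$ otherwise. Hence from each condition we can compute a modal formula whose value is $\R^n$ when the condition holds and $\emptyset$ when it fails. We identify the condition with this formula.

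\begin{lem}\label{projection}
A modal formula satisfiable over $\R^2$ is satisfiable over $\R^n$ for all $n\geq2$.
\end{lem}
\begin{proof}
Let $\pi$ be the projection to the first two coordinates. Then $\pi^{-1}$ commutes with the Boolean operations. It also commutes with the join: if $\pi(z)\in[x,y]$, lift $x$ and $y$ to the points that share their last $n-2$ coordinates with $z$.
\end{proof}

\subsection{Higher-order arithmetic and tilings}

A \emph{$\Sigma^2_1$-formula} has the form $\exists\mathcal{X}_1\dots\exists\mathcal{X}_r\,\psi$. Here the $\mathcal{X}_i$ range over subsets of $\Pow(\N)$, and $\psi$ is a formula of second-order arithmetic that may contain atoms $A\in\mathcal{X}_i$. The class $\Sigma^2_1$ consists of the subsets of $\N$ defined by such formulae, and $\Pi^2_1$ of their complements. Hardness refers to computable many-one reductions. Substitution of numerals shows that the set of true $\Sigma^2_1$-sentences is $\Sigma^2_1$-hard. Every analytical set is in $\Pi^2_1$ and the analytical hierarchy is proper, so a $\Pi^2_1$-hard set is not analytical.

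\begin{lem}\label{upper}
If $T$ is definable without parameters in second-order arithmetic, then $\Th(T)$ is in $\Pi^2_1$. If $(T,\beta)$ has a computable copy, then $\Th(T)$ is in $\Pi^1_1$. The same holds with any number of unary predicates.
\end{lem}
\begin{proof}
A sentence is satisfiable iff there are interpretations of its predicates and a set of pairs (formula, finite assignment) that obeys the inductive clauses for satisfaction and makes the sentence true. In the first case such pairs are coded by subsets of $\N$, and the clauses form one statement of second-order arithmetic about the quantified objects. In the second case the pairs are coded by numbers, and the clauses are arithmetical.
\end{proof}

\begin{thm}[\cite{Halpern}]\label{halpern}
The set of first-order sentences true in $(\N,+,0,1,Q)$ for every $Q\subseteq\N$ is $\Pi^1_1$-complete.
\end{thm}

An input to the \emph{recurrent tiling problem} is a finite list $t_1,t_2,\dots$ of square tiles with coloured edges. The question is whether $\N^2$ can be tiled with matching colours so that $t_1$ occurs at infinitely many positions $(0,j)$.

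\begin{thm}[\cite{Harel}]\label{harel}
The recurrent tiling problem is $\Sigma^1_1$-complete.
\end{thm}

\section{Equations over sets of real numbers}\label{equations}

In this section we encode $\Sigma^2_1$-sentences by equations between sets of reals. A relation on $\Pow(\N)$ is represented by a subset of a Cantor set, and quantifiers are simulated by sums of sets.

\begin{defi}
\emph{Additive terms} are built from unknowns and the constants $\{0\}$, $\{1\}$, $[0,1]$ by the operations $X\cup Y$, $X\setminus Y$,
\[
X+Y:=\{\,x+y\mid x\in X,\ y\in Y\,\}\qquad\text{and}\qquad\tfrac12X:=\{\,x/2\mid x\in X\,\}.
\]
An \emph{additive system} is a finite set of equations between additive terms. A \emph{solution} assigns subsets of $[0,1]$ to the unknowns so that all the equations hold.
\end{defi}

Intersections and inclusions can be expressed in this language. Let $\D$ be the set of nonnegative dyadic rationals. For $q\in\D$, the sets $\{q\}$ and $[0,q]$ are values of terms without unknowns. For a rational $a/b\in[0,1]$, the set $\{a/b\}$ is the only solution of $X+\dots+X=\{a\}$, with $b$ summands.

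Given an integer $k\geq3$, define
\[
c(A):=\sum_{j\in A}4^{-kj}\quad(A\subseteq\N),\qquad C:=\{\,c(A)\mid A\subseteq\N\,\}\subseteq[0,2].
\]

\begin{lem}\label{cantor}
Let $q\in\D$ and $0<q\leq\frac12$. Then $qC$ is the only solution of
\[
X\subseteq\{0,q\}+4^{-k}X,\qquad[0,q]\subseteq\sum_{i=1}^{2k}2^{-i}X.
\]
\end{lem}
\begin{proof}
The number $\sum_{i=1}^{2k}2^{-i}c(A_i)$ has a binary expansion whose digit at place $2kj+i$ is $1$ iff $j\in A_i$. Every sequence of digits arises in this way. Thus $qC$ satisfies the second inclusion, and it clearly satisfies the first.

Let $X$ be a solution. As $X$ is bounded, iterating the first inclusion gives $X\subseteq qC$. Let $A\subseteq\N$ and $t:=\frac12c(A)+\frac14c(\N)\in[0,1]$. The expansion of $t$ just described has infinitely many zeros and infinitely many ones, so $t$ has no other binary expansion. By the second inclusion, $t=\sum_i2^{-i}c(A_i)$ for some sets $A_i$ with $qc(A_i)\in X$. Hence $A_1=A$, and $qc(A)\in X$.
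\end{proof}

\begin{thm}\label{systems}
From a $\Sigma^2_1$-sentence one can compute an additive system that has a solution iff the sentence is true.
\end{thm}
\begin{proof}
Let $\mf{P}:=(\Pow(\N),\mi{Un},\mi{Sh})$. Here $\mi{Un}(A,B,A')$ means that $A'$ is the disjoint union of $A$ and $B$, and $\mi{Sh}(A,B)$ means that $B=\{j+1\mid j\in A\}$. In $\mf{P}$ we can define inclusion, the singletons, and the successor function on singletons. Represent numbers by singletons, as in \cite{FKTZ}. Addition and multiplication are then the unique operations that satisfy their recursion equations, so their graphs can be quantified existentially. The given sentence is therefore equivalent to a statement $\mf{P}\models\exists R_1\dots\exists R_m\,\psi$, where $\psi$ is a first-order sentence.

We may assume that $\psi$ is built with $\neg$, $\vee$ and $\exists$ from variables $x_1,\dots,x_k$, where $k\geq3$. We may also assume that every relation symbol $R$, including $\mi{Un}$ and $\mi{Sh}$, occurs only in the form $R(x_1,\dots,x_r)$. Indeed, after renaming variables we can replace $R(y_1,\dots,y_r)$ by $\exists x_1\dots\exists x_r(\bigwedge_ix_i=y_i\wedge R(x_1,\dots,x_r))$.

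Put $w_i:=4^{-i}$, and code a tuple $\bar A=(A_1,\dots,A_k)$ by
\[
\langle\bar A\rangle:=\sum_{i=1}^kw_ic(A_i).
\]
In base $4$, the digit of $\langle\bar A\rangle$ at place $kj+i$ is $1$ if $j\in A_i$ and $0$ otherwise. A real has at most one base $4$ expansion with digits in $\{0,1,2\}$. In particular the coding is injective. Its range is $U:=\sum_iw_iC\subseteq[0,1]$. By Lemma \ref{cantor} and the remarks before it, auxiliary unknowns allow us to use the sets $qC$ below, and rational singletons in $[0,1]$, as constants.

For $X\subseteq U$, let $\mi{cyl}_i(X)$ be the set of codes of the tuples that agree outside coordinate $i$ with some tuple coded in $X$. Let $r_i$ be the rational number $w_ic(\N)$. We claim that $Y=\mi{cyl}_i(X)$ is equivalent to
\begin{equation}\label{cyl}
Y+\{r_i\}=(X+w_iC+w_iC)\cap(U+\{r_i\}).
\end{equation}
To see this, note that $\langle\bar A\rangle+r_i=\langle\bar A'\rangle+w_ic(B)+w_ic(B')$ can be rewritten as
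\[
\langle\bar A\rangle+w_ic(\N\setminus B')=\langle\bar A'\rangle+w_ic(B).
\]
Both sides have digits in $\{0,1,2\}$, so the equality implies $A_l=A'_l$ for all $l\neq i$. Conversely, if these coordinates agree, the equality holds with $B=A_i$ and $B'=\N\setminus A'_i$. This proves the claim.

Now take an unknown $X_\theta$ for each subformula $\theta$ of $\psi$, and write the relevant instances of the following equations, where $i\neq j$ and $l$ ranges over $\{1,\dots,k\}$:
\begin{align*}
X_{x_i=x_j}&=(w_i+w_j)C+\textstyle\sum_{l\neq i,j}w_lC,\qquad X_{x_i=x_i}=U,\\
X_{\mi{Sh}(x_1,x_2)}&=(w_1+4^{-k}w_2)C+\textstyle\sum_{l>2}w_lC,\\
X_{\mi{Un}(x_1,x_2,x_3)}&=U\cap\bigl((w_1+w_3)C+(w_2+w_3)C+\textstyle\sum_{l>3}w_lC\bigr),\\
X_{\neg\theta}&=U\setminus X_\theta,\qquad X_{\theta\vee\theta'}=X_\theta\cup X_{\theta'},\qquad X_{\exists x_i\theta}=\mi{cyl}_i(X_\theta).
\end{align*}
The first two lines give the codes of the tuples satisfying the atoms in question, directly from the definition of $c$. So does the third: the number $(w_1+w_3)c(A_1)+(w_2+w_3)c(A_2)$ avoids the digit $2$ exactly when $A_1$ and $A_2$ are disjoint, and then it records $A_1\cup A_2$ in the third coordinate. For an atom $\theta=R_h(x_1,\dots,x_r)$, require $X_\theta\subseteq U$ and $X_\theta=\mi{cyl}_i(X_\theta)$ for all $i>r$. The sets with these properties correspond exactly to the $r$-ary relations on $\Pow(\N)$.

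By induction on $\theta$, the solutions so far correspond to the interpretations of $R_1,\dots,R_m$, and $X_\theta$ is the set of codes of the assignments that satisfy $\theta$. Adding the equation $X_\psi=U$ completes the system.
\end{proof}

Let $\mf{H}:=([0,\infty),+,<,0,1)$. A first-order sentence with an additional unary predicate $Q$ is \emph{satisfiable over $\mf{H}$} if it holds in $(\mf{H},Q)$ for some $Q\subseteq[0,\infty)$.

\begin{cor}\label{halfline}
Satisfiability of $\forall^*\exists^*$-sentences over $\mf{H}$ is $\Sigma^2_1$-hard.
\end{cor}
\begin{proof}
Let $t_0,\dots,t_m$ be the subterms of an additive system. Compute an integer $M$ such that all their possible values are subsets of $[0,M)$. Put $X_i(x):=x<M\wedge Q(x+iM)$. As $Q$ varies, these formulae define arbitrary subsets of $[0,M)$, independently of each other. If $t_h=t_i+t_j$, write
\[
\forall z\bigl(X_h(z)\leftrightarrow\exists x\exists y\,(X_i(x)\wedge X_j(y)\wedge z=x+y)\bigr),
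\]
which is equivalent to a $\forall^*\exists^*$-sentence. The other operations, the constants, the equations, and the requirement that unknowns lie in $[0,1]$ are expressed by universal sentences. The conjunction is satisfiable iff the system has a solution.
\end{proof}

\section{Modal and first-order theories of the affine real structures $(\R^n,\beta)$}\label{modal}

In this section we prove the main theorem by translating additive systems into modal formulae. If two sets lie on parallel lines, their join meets an intermediate line in a weighted sum of the two. The proof of Lemma \ref{projection} shows that a formula satisfiable in the plane cannot force a set to be a line or a point in higher dimensions. We therefore work with parallel flats of unknown dimension, and recover points in a quotient space. We first use many proposition letters, and then define all of them from one.

\subsection{Flats and sums}

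\begin{lem}\label{flat}
Let $L\subseteq\R^n$ be the disjoint union of nonempty sets $A$ and $B$. Then $L$ is a flat iff
\begin{equation}\label{flattest}
L\cdot L\subseteq L,\qquad(A\cdot\overline L)\cap B=\emptyset,\qquad(B\cdot\overline L)\cap A=\emptyset.
\end{equation}
\end{lem}
\begin{proof}
A segment from a point of a flat to a point outside it meets the flat only in its endpoint. So a flat satisfies \eqref{flattest}. Conversely, assume \eqref{flattest}. Then $L$ is convex. It includes the whole line through any $a\in A$ and $b\in B$, since a point of $\overline L$ beyond $b$ would put $b$ in $A\cdot\overline L$, and symmetrically beyond $a$. Let $a,a'\in A$ be distinct and choose $b\in B$. The convex hull of the lines $ab$ and $a'b$ is the flat spanned by $a,a',b$, so $L$ includes the line $aa'$. The same applies to two points of $B$. Hence $L$ is a flat.
\end{proof}

\begin{lem}\label{parallel}
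Let $L_0,\dots,L_5$ be pairwise disjoint flats such that
\begin{equation}\label{strips}
L_{j-1}\cdot L_{j+1}=(L_{j-1}\cdot L_j)\cup(L_j\cdot L_{j+1})\qquad(1\leq j\leq4).
\end{equation}
Then $L_1,\dots,L_4$ have a common direction $W$, and their images in $\R^n/W$ are four points lying on a line in this order.
\end{lem}
\begin{proof}
Let $W_j$ be the direction of $L_j$. Fix $1\leq j\leq4$, a point $b\in L_j$ and a vector $v\in W_{j-1}\cup W_{j+1}$. By \eqref{strips}, $b$ lies strictly between a point of $L_{j-1}$ and a point of $L_{j+1}$. Hence $b+\R v\subseteq L_{j-1}\cdot L_{j+1}$. By \eqref{strips} again, there is $i\in\{j-1,j+1\}$ such that $b+tv\in L_i\cdot L_j$ for an unbounded set of numbers $t$.

As $L_i$ and $L_j$ are disjoint flats, some affine function $h$ is $0$ on $L_j$ and $1$ on $L_i$. On $L_i\cdot L_j$ it takes values in $[0,1]$ and vanishes only at points of $L_j$. The linear function $t\mapsto h(b+tv)$ is thus bounded on an unbounded set, so it is zero. Therefore $b+tv\in L_j$ for some $t\neq0$, and $v\in W_j$. It follows that $W_1=\dots=W_4$. In the quotient, $L_2$ lies strictly between $L_1$ and $L_3$, and $L_3$ strictly between $L_2$ and $L_4$.
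\end{proof}

Write $X*Y:=(X\cdot Y)\cap L_2$. In the situation of Lemma \ref{parallel}, there are $\lambda_3,\lambda_4\in(0,1)$ such that
\begin{equation}\label{star}
X*Y=(1-\lambda_j)X+\lambda_jY\qquad(X\subseteq L_1,\ Y\subseteq L_j,\ j=3,4).
\end{equation}
We say that a set $X\subseteq L_i$ is \emph{stable under} $Y$ if $(X*Y)\cap((L_i\setminus X)*Y)=\emptyset$. Let $X,Y$ be as in \eqref{star}, and put $X':=(1-\lambda_j)X$ and $Y':=\lambda_jY$. The difference sets $X'-X'$ and $Y'-Y'$ lie in $W$, and so
\begin{equation}\label{stable}
\begin{aligned}
X\text{ is stable under }Y&\iff X'+(Y'-Y')\subseteq X',\\
Y\text{ is stable under }X&\iff Y'+(X'-X')\subseteq Y'.
\end{aligned}
\end{equation}

\begin{defi}\label{gamma}
Let $\E$ be an additive system, to which we add the true equation $\frac12\{1\}+\frac12\{1\}=\{1\}$. Take letters $L_0,\dots,L_5$, $O_0,\dots,O_5$ and $I$, and letters $Z_t,Y_t$ for each subterm $t$ of $\E$. The condition $\Gamma_\E$ is the conjunction of the following.
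\begin{enumerate}
\item The $L_j$ are pairwise disjoint and satisfy \eqref{strips}. For each $j$ we have $\emptyset\neq O_j\subsetneq L_j$, and \eqref{flattest} holds with $L=L_j$, $A=O_j$, $B=L_j\setminus O_j$.
\item $O_1\cdot O_1\subseteq O_1$ and $\emptyset\neq I\subseteq L_1\setminus O_1$. In each of the pairs $(O_1,O_3)$, $(O_1,O_4)$ and $(I,O_3)$, each set is stable under the other.
\item $O_1*O_4=O_1*O_3$.
\item For each $t$, the set $Z_t$ is included in $L_1$ and is stable under $O_3$. Also $Y_t\subseteq L_3$ and $O_1*Y_t=Z_t*O_3$.
\item $Z_X\subseteq O_1\cdot I$ for each unknown $X$. For the other subterms,
\begin{gather*}
Z_{\{0\}}=O_1,\qquad Z_{\{1\}}=I,\qquad Z_{[0,1]}=O_1\cdot I,\qquad Z_{s\cup t}=Z_s\cup Z_t,\\
Z_{s\setminus t}=Z_s\setminus Z_t,\qquad Z_{s+t}*O_3=Z_s*Y_t,\qquad Z_{\frac12t}*O_4=Z_t*O_3.
\end{gather*}
\item $Z_s=Z_t$ for each equation $s=t$ of $\E$.
\end{enumerate}
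\end{defi}

\begin{lem}\label{sound}
If $\Gamma_\E$ holds under some valuation in some $\R^n$, then $\E$ has a solution.
\end{lem}
\begin{proof}
By (1) and Lemmas \ref{flat} and \ref{parallel}, we may use \eqref{star} and \eqref{stable}. Let $(X,Y)$ be one of the pairs in (2). By \eqref{stable}, the sets $X'-X'$ and $Y'-Y'$ include each other. Call this set $N$. By \eqref{stable} again, $X'$ and $Y'$ are translates of $N$. Hence $N-N=N$, so $N$ is an additive group. For the pair $(O_1,O_3)$ this group is convex, and therefore a linear subspace. The other two pairs each share a member with this one. Thus $O_1$, $O_3$, $O_4$ and $I$ are cosets of a single subspace $N$. By (4), each $Z_t$ is a union of cosets of $N$.

Pass to $\R^n/N$, keeping the names of the sets. Then $O_1,O_3,O_4,I$ become points $o_1,o_3,o_4,o_1+e$, with $e\neq0$. Put $z_t:=Z_t-o_1$. The equation in (4) reads $\lambda_3Y_t=(1-\lambda_3)z_t+\lambda_3o_3$. Substituting this in the equation for $Z_{s+t}$, and subtracting (3) from the equation for $Z_{\frac12t}$, we obtain
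\[
z_{s+t}=z_s+z_t,\qquad z_{\frac12t}=\rho z_t,\qquad\text{where }\rho:=\frac{1-\lambda_3}{1-\lambda_4}.
\]
As $z_{\{1\}}=\{e\}$, the added equation gives $\rho=\frac12$. For each unknown $X$ we have $z_X=A_Xe$ for some $A_X\subseteq[0,1]$. By induction, $z_t=A_te$, where $A_t$ is the value of $t$ under $X\mapsto A_X$. By (6), this assignment is a solution.
\end{proof}

\begin{lem}\label{complete}
Suppose that $\E$ has a solution, and let $A_t$ be the value of $t$ under it. Put $(h_0,\dots,h_5):=(0,1,3,4,7,8)$. Then $\Gamma_\E$ holds in $\R^2$ under the valuation
\[
L_j=\R\times\{h_j\},\quad O_j=\{(0,h_j)\},\quad I=\{(1,1)\},\quad Z_t=A_t\times\{1\},\quad Y_t=\tfrac12A_t\times\{4\}.
\]
\end{lem}
\begin{proof}
The joins in \eqref{strips} are closed strips, so (1) holds. Every set is stable under a singleton by \eqref{stable}. The equations involving $*$ follow from \eqref{star} with $\lambda_3=\frac23$ and $\lambda_4=\frac13$, and the remaining requirements are immediate.
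\end{proof}

\subsection{Formulae with a single proposition letter}

Apart from the lines $L_j$, all the sets in Lemma \ref{complete} are bounded. We store them as holes in a family of parallel lines.

\begin{lem}\label{oneletter}
Given $m$, one can compute modal formulae $\mi{line}_j$ and $\mi{hole}_j$, $0\leq j\leq m$, in one letter $P$, with the following property. For any bounded sets $H_0,\dots,H_m\subseteq\R$, there is a value of $P$ in $\R^2$ for which $\mi{line}_j=\R\times\{j\}$ and $\mi{hole}_j=H_j\times\{j\}$ for all $j$.
\end{lem}
\begin{proof}
Let $K:=\R\times[m+1,\infty)$ and $Q_j:=(\R\setminus H_j)\times\{j\}$. Put $P:=K\cup Q_0\cup\dots\cup Q_m$. In the plane, the convex hull of $X$ is $\mi{conv}(X)=(X\cdot X)\cdot X$. The set $K$ is the complement of $\mi{conv}(\overline P)$, so it is defined by a formula.

We define the sets $P_j:=K\cup Q_j\cup\dots\cup Q_m$ and $Q_j$ by recursion, starting with $P_0=P$. Since $H_j$ is bounded, $G_j:=\mi{conv}(P_j)$ is the half-plane $\R\times[j,\infty)$. The set $G_j\setminus P$ includes the strip $\R\times(j,j+1)$, and its part at height $j$ is $H_j\times\{j\}$. Therefore
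\[
(G_j\setminus P)\cdot K=\bigl(\R\times(j,\infty)\bigr)\cup\bigl(H_j\times\{j\}\bigr).
\]
It follows that $Q_j=G_j\setminus((G_j\setminus P)\cdot K)$, and $P_{j+1}=P_j\setminus Q_j$. Finally put $\mi{line}_j:=Q_j\cdot Q_j$ and $\mi{hole}_j:=\mi{line}_j\setminus P$. None of these formulae depends on the sets $H_j$.
\end{proof}

\begin{thm}\label{main}
Let $n\geq2$. The set of modal formulae in one letter that are valid over $\R^n$ is $\Pi^2_1$-complete. The theory $\Th(\R^n)$ is $\Pi^2_1$-complete, and so is its equality-free three-variable fragment.
\end{thm}
\begin{proof}
Let $\E$ be an additive system. List the letters of $\Gamma_\E$ other than $L_0,\dots,L_5,O_0$ as $V_9,\dots,V_m$. In Lemma \ref{complete}, the value of $V_j$ has the form $B_j\times\{g_j\}$, where $B_j$ is bounded and the height $g_j\in\{1,\dots,8\}$ depends only on the letter. Obtain a one-letter formula $\chi_\E$ from $\Gamma_\E$ by the substitution
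\[
L_i\mapsto\mi{line}_{h_i},\qquad O_0\mapsto\mi{hole}_0,\qquad V_j\mapsto(\mi{hole}_0\cdot\mi{hole}_j)\cap\mi{line}_{g_j}.
\]
If $\chi_\E$ is satisfiable over $\R^n$, then so is $\Gamma_\E$, and $\E$ has a solution by Lemma \ref{sound}. Conversely, suppose that $\E$ has a solution. Apply Lemma \ref{oneletter} with $H_0=\{0\}$, $H_1=\dots=H_8=\emptyset$ and $H_j=(j/g_j)B_j$ for $j\geq9$. The substituted formulae then take the values in Lemma \ref{complete}. So $\chi_\E$ is satisfiable over $\R^2$, and over $\R^n$ by Lemma \ref{projection}.

By Theorem \ref{systems}, validity of one-letter formulae is $\Pi^2_1$-hard. It reduces to the equality-free three-variable fragment of $\Th(\R^n)$, and $\Th(\R^n)$ is in $\Pi^2_1$ by Lemma \ref{upper}.
\end{proof}

The dimension, the number of predicates and the number of variables are all minimal. The theory $\Th(\R)$ is decidable, because the monadic $\Pi^1_1$-theory of $(\R,\leq)$ is \cite{BG}. Without a predicate, Tarski's theorem applies. With two variables, each $\beta$-atom is either trivially true or equivalent to an equality, and we are left with monadic first-order logic on an infinite set.

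Theorem \ref{main} also holds for the modality $\circ$ of strict betweenness used in \cite{GZ}. Indeed, with $X^\exists:=X\cup(X\circ\R^n)$ we have $X\cdot Y=(X\circ Y)\cup(X\cap Y^\exists)\cup(Y\cap X^\exists)$.

\begin{cor}
For $n\geq2$, the monadic $\Pi^1_1$-theory of $(\R^n,\beta)$ is $\Pi^2_1$-complete, and hence not analytical.
\end{cor}

\begin{cor}
There is a modal formula in one letter whose satisfiability over $\R^2$ is equivalent, provably in $\mathrm{ZFC}$, to the continuum hypothesis.
\end{cor}
\begin{proof}
The continuum hypothesis holds iff $\Pow(\N)$ has a linear order in which each element has countably many predecessors. This is a $\Sigma^2_1$-sentence, since a sequence of subsets of $\N$ can be coded by one subset. Apply the reduction above.
\end{proof}

\section{Geometric structures $(T,\beta)$ with a highly undecidable unary expansion class}\label{general}

In this section we prove the two lower bounds for general sets $T\subseteq\R^n$. Both rest on a definition of addition inside a triangle. The triangle is used as in the Cartesian frames of \cite{KMV}. Two further marked points make von Staudt's classical construction of sums available.

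\subsection{Frames and addition}

\begin{defi}
A \emph{frame in $T$} is a tuple $F=(o,a,b,d,e)$ of points of $T$ such that $o,a,b$ are not collinear, $d$ is strictly between $a$ and $b$, and $e$ is strictly between $o$ and $a$. The \emph{triangle of $F$} has the vertices $o,a,b$. The \emph{axis} of $F$ is $[o,a]\setminus\{a\}$.
\end{defi}

Being a frame is a quantifier-free property. Represent $x\in\R^n$ by the subspace of $\R^{n+1}$ spanned by $(1,x)$. Put $f_0:=(1,o)$. There are unique positive multiples $f_1$ of $(1,a)$ and $f_2$ of $(1,b)$ such that $f_0+f_1$ represents $e$ and $f_1+f_2$ represents $d$. For $s,t\geq0$, let $\gamma(s,t)=\gamma_F(s,t)$ be the point represented by $f_0+sf_1+tf_2$. Then $\gamma$ is a homeomorphism from the quadrant onto the triangle of $F$ without its side $[a,b]$, and it preserves betweenness. It takes the rays with directions $(1,0)$, $(0,1)$ and $(1,1)$ to half-open segments ending at $a$, $b$ and $d$, respectively.

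Define the following formulae with parameters $F$:
\begin{align*}
\mi{axis}(x)&:=\beta(o,x,a)\wedge x\neq a,\\
\mi{point}(x,y,v)&:=\exists u\bigl(\beta(o,u,d)\wedge\beta(y,u,b)\wedge\mi{collinear}(u,v,a)\wedge\beta(x,v,b)\bigr),\\
\mi{add}(x,y,z)&:=\exists v\bigl(\mi{point}(z,y,v)\wedge\beta(x,v,d)\bigr).
\end{align*}
Let $x=\gamma(s,0)$, $y=\gamma(t,0)$ and $z=\gamma(r,0)$ belong to $T$. The only possible witness $u$ is $\gamma(t,t)$. Hence, in $(T,\beta)$,
\begin{equation}\label{add}
\begin{aligned}
\mi{point}(x,y,v)&\iff\gamma(t,t)\in T\text{ and }v=\gamma(s,t),\\
\mi{add}(x,y,z)&\iff\gamma(t,t),\gamma(r,t)\in T\text{ and }r=s+t.
\end{aligned}
\end{equation}

Let $\varphi$ be a sentence in the vocabulary of $(\mf{H},Q)$. Form $\varphi^F$ by unnesting terms, relativizing quantifiers to $\mi{axis}$, and replacing $0$, $1$, $Q$, $x+y=z$ and $x<y$ by $o$, $e$, $P$, $\mi{add}(x,y,z)$ and $\beta(o,x,y)\wedge x\neq y$. If the triangle of $F$ is included in $T$, then by \eqref{add},
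\begin{equation}\label{faithful}
(T,\beta,P)\models\varphi^F\iff\bigl(\mf{H},\{s\mid\gamma_F(s,0)\in P\}\bigr)\models\varphi.
\end{equation}

\begin{lem}\label{grid}
If $T$ extends linearly in $\mathrm{2D}$, then some frame in $T$ satisfies $\gamma(\N^2)\subseteq T$.
\end{lem}
\begin{proof}
Take a set $S$ and a ball as in the definition, and let $o$ be the centre of the ball. As $S$ is not collinear and is dense in its lines, there is a frame $(o,a,b,d,e)$ in $S$ inside the ball. It suffices to show that $\gamma(\N^2)\subseteq S$. We use the closure of $S$ under intersections of lines. If $\gamma(i,0)$ and $\gamma(j,0)$ are in $S$, the two intersections described by $\mi{point}$ give $\gamma(j,j)\in S$ and $\gamma(i,j)\in S$. In particular $\gamma(1,1)\in S$. If $\gamma(i,0)\in S$, then the line through $\gamma(i,0)$ and $d$ meets the line through $\gamma(1,1)$ and $a$ in $\gamma(i+1,1)$. The line through this point and $b$ meets the line $oa$ in $\gamma(i+1,0)$. The claim follows by induction.
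\end{proof}

\begin{thm}\label{linear}
If $T\subseteq\R^n$ extends linearly in $\mathrm{2D}$, then $\Th(T)$ is $\Pi^1_1$-hard. For $n\geq2$, the theories $\Th(\Q^n)$ and $\Th(\mathbb{A}^n)$ are $\Pi^1_1$-complete.
\end{thm}
\begin{proof}
Let $\psi$ be a sentence in the vocabulary $\{+,0,1,Q\}$. Put $\mi{nat}(x):=\mi{axis}(x)\wedge P(x)$. Let $\psi^*$ state that there is a frame with the following properties.
\begin{enumerate}
\item The points $o$ and $e$ are in $\mi{nat}$. For all $x,y$ in $\mi{nat}$ there is $z$ in $\mi{nat}$ with $\mi{add}(x,y,z)$.
\item For each $z\neq o$ in $\mi{nat}$ there is $x$ in $\mi{nat}$ with $\mi{add}(x,e,z)$.
\item The sentence $\psi$ holds on $\mi{nat}$ when $0,1,+$ are read as $o,e,\mi{add}$, and $Q(x)$ is read as $\exists v\,(P(v)\wedge v\neq x\wedge\beta(x,v,b))$.
\end{enumerate}
Suppose that $\psi^*$ holds, and let $M:=\{s\geq0\mid\gamma(s,0)\in P\}$. By (1) and \eqref{add}, $\N\subseteq M$ and $\mi{add}$ defines addition on $M$. By (2), $s-1\in M$ for every nonzero $s\in M$. As $M$ has no negative elements, $M=\N$. So $\psi$ is satisfiable over $\N$ by (3). Conversely, if $Q\subseteq\N$ satisfies $\psi$, then the frame of Lemma \ref{grid} and the set $P:=\gamma\bigl((\N\times\{0\})\cup(Q\times\{1\})\bigr)$ satisfy (1)--(3). Now apply Theorem \ref{halpern} and Lemma \ref{upper}.
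\end{proof}

\subsection{Selecting segments}

We shall have to place information in every frame of a large family, without one piece disturbing another. The next two lemmas make room for this. They belong to the tradition of partition theorems for Euclidean space, where reducing a construction to countable pieces with finitely many predecessors is a known way of avoiding the continuum hypothesis; see Davies \cite{Davies} and Schmerl \cite{Schmerl}.

\begin{lem}\label{generic}
Consider a family of triangles in $\R^n$ with at most countably many members in each plane. One can choose a segment $s_\Delta$ in the relative interior of each member $\Delta$ so that the segments are pairwise disjoint, and every line $m$ meets $s_\Delta$ for at most $2n$ members $\Delta$ whose plane does not include $m$.
\end{lem}
\begin{proof}
Well-order the family plane by plane, so that each $\Delta_\alpha$ has fewer than $2^{\aleph_0}$ predecessors, of which only finitely many lie in its own plane $\pi_\alpha$. Recursively choose $u_\alpha,v_\alpha\in(0,1)$ algebraically independent over the field $K_\alpha$ generated by the coordinates of the vertices of all $\Delta_\eta$ with $\eta\leq\alpha$ and by all $u_\eta,v_\eta$ with $\eta<\alpha$. This is possible since $|K_\alpha|<2^{\aleph_0}$. Use the affine coordinates on $\pi_\alpha$ in which $\Delta_\alpha$ has the vertices $(0,0)$, $(1,0)$, $(0,1)$. Let $\ell_\alpha$ be the line through $(u_\alpha,0)$ and $(0,v_\alpha)$. It passes through the interior of $\Delta_\alpha$.

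Let $m$ be a line, and let $\bar m$ list the $2n$ coordinates of two of its points. Suppose that $m\not\subseteq\pi_\alpha$ and that $m$ meets $\ell_\alpha$. The common point is the only point of $m\cap\pi_\alpha$, so its affine coordinates $s,t$ lie in $K_\alpha(\bar m)$. They satisfy $sv_\alpha+tu_\alpha=u_\alpha v_\alpha$. Thus $u_\alpha,v_\alpha$ are algebraically dependent over $K_\alpha(\bar m)$. By additivity of transcendence degree, $\bar m$ has smaller transcendence degree over $K_\alpha(u_\alpha,v_\alpha)$ than over $K_\alpha$. These fields increase with $\alpha$, so this happens for at most $2n$ indices $\alpha$.

The line $\ell_\alpha$ is not defined over $K_\alpha$. For $\eta<\alpha$ it therefore differs from $\ell_\eta$, and it is not included in $\pi_\eta$ unless $\pi_\eta=\pi_\alpha$. Taking $m=\ell_\alpha$ above, we see that $\ell_\alpha$ meets $\bigcup_{\eta<\alpha}\ell_\eta$ in a finite set. Choose a segment of $\ell_\alpha$ in the interior of $\Delta_\alpha$ that avoids this set.
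\end{proof}

\begin{defi}
Let $F$ be a frame and $\mu,\nu\in\D$. The points $\gamma_F(q,\mu q+\nu)$ with $q\in\D$ lie on a line $\ell_{\mu\nu}$. We call it a \emph{dyadic line} of $F$, and we call these points its \emph{dyadic points}. A segment joining two of them is a \emph{dyadic segment} of $F$.
\end{defi}

The dyadic points are dense in every dyadic segment.

\begin{lem}\label{selection}
One can assign a dyadic segment $s_F$ to every frame $F$ in $\R^n$ so that, for $F\neq F'$, no dyadic point of $s_F$ lies on $s_{F'}$.
\end{lem}
\begin{proof}
We regard points and lines as subspaces of $\R^{n+1}$ of dimension $1$ and $2$. Fix a transcendence basis of $\R$ over $\Q$. For a finite subset $\sigma$ of the basis, let $K_\sigma$ be the countable field of reals algebraic over $\Q(\sigma)$. The fields $K_\sigma$ and $K_\tau$ are algebraically independent regular extensions of $K_{\sigma\cap\tau}$, and hence linearly disjoint over it \cite[Ch.~VIII, \S4]{Lang}. In particular, $K_\sigma\cap K_\tau=K_{\sigma\cap\tau}$.

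Call a subspace \emph{$\sigma$-rational} if it has a basis in $K_\sigma^{n+1}$, or equivalently if its reduced echelon basis lies there. The least such $\sigma$ is its \emph{support}. The support of a frame is the union of the supports of its five points. There are countably many frames with support $\sigma$, and their dyadic lines and points are $\sigma$-rational. We use the following fact, which is seen by applying linear equations over $K_\sigma$ that define the subspace.
\begin{itemize}
\item[($*$)] Let $w=\sum_j\xi_jw_j$, where $w_j\in K_\sigma^{n+1}$ and the reals $\xi_j$ are linearly independent over $K_\sigma$. If $w$ lies in a $\sigma$-rational subspace, then so does every $w_j$.
\end{itemize}

\emph{Step 1: if a point $x$ lies on a line $\ell$, then one of their supports includes the other.} Let the supports be $\tau$ and $\sigma$, respectively, and let $\rho:=\sigma\cap\tau$. Write a vector in $K_\tau^{n+1}$ that spans $x$ as $\sum_j\xi_jw_j$, with $w_j\in K_\rho^{n+1}$ and with $\xi_j\in K_\tau$ linearly independent over $K_\rho$. By linear disjointness the $\xi_j$ are independent over $K_\sigma$, so all $w_j$ lie in $\ell$ by ($*$). Their span is $\rho$-rational and equals $x$ or $\ell$. Hence $\tau=\rho$ or $\sigma=\rho$.

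\emph{Step 2: choosing lines.} A \emph{$\sigma$-ruling} is given by four vectors $u,v,u',v'\in K_\sigma^{n+1}$. It consists of the lines that are spanned by $u+qv$ and $u'+qv'$ for some $q\in\R$. There are countably many $\sigma$-rulings.

Let $F$ have support $\sigma$. The pairs $(\mu,\nu)$ for which $\ell_{\mu\nu}$ belongs to a given ruling lie in the image of a partial semialgebraic function of the one variable $q$. So they form a nowhere dense subset of $\R^2$.

For $\tau\subsetneq\sigma$, the pairs for which $\ell_{\mu\nu}$ is $\tau$-rational also form a nowhere dense set. Otherwise they are not covered by three lines, so there are four of them with no three collinear. No three of the corresponding subspaces $\ell_1,\dots,\ell_4$ share a nonzero vector. Let $f:\R^3\to\R^{n+1}$ be the linear map with columns $f_0,f_1,f_2$. The $\tau$-rational subspaces $\ell_1\cap\ell_2$, $\ell_2\cap\ell_3$, $\ell_3\cap\ell_4$, $\ell_4\cap\ell_1$ are spanned by $f(r_1),\dots,f(r_4)$ for some $r_i\in\Q^3$, any three of which are independent. After rescaling, $r_4=r_1+r_2+r_3$. Write $f(r_i)=c_ig_i$ with $g_i\in K_\tau^{n+1}$. Then $g_4=\sum_{i\leq3}(c_i/c_4)g_i$, so each $c_i/c_4$ is in $K_\tau$. Thus $f/c_4$ maps $\Q^3$ into $K_\tau^{n+1}$. The five points of $F$ are then $\tau$-rational, a contradiction.

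For each $\sigma$, list the frames with support $\sigma$ as $F_0,F_1,\dots$, and list the $\sigma$-rulings. Finitely many nowhere dense sets do not cover $\D^2$. So we can choose a dyadic line $\ell_{F_j}$ of $F_j$ that has support exactly $\sigma$, belongs to none of the first $j$ rulings, and differs from $\ell_{F_i}$ for $i<j$. All chosen lines are distinct, and each $\sigma$-ruling contains only finitely many chosen lines with support $\sigma$.

\emph{Step 3: choosing segments.} Let $F=F_j$ have support $\sigma$. We claim that only finitely many points of $\ell_F$ are of one of the following kinds:
\begin{enumerate}
\item[(a)] points whose support is a proper subset of $\sigma$;
\item[(b)] points on $\ell_{F_i}$ for some $i<j$;
\item[(c)] dyadic points of $\ell_F$ on a chosen line whose support is a proper subset of $\sigma$.
\end{enumerate}
This is clear for (b). Fix one of the finitely many $\tau\subsetneq\sigma$. The line $\ell_F$ has at most one $\tau$-rational point, which settles (a). Its dyadic points are spanned by $u+qv$, $q\in\D$, for two fixed vectors $u,v$. Write $u=\sum_i\xi_iu_i$ and $v=\sum_i\xi_iv_i$, with $u_i,v_i\in K_\tau^{n+1}$ and finitely many $\xi_i$ linearly independent over $K_\tau$. Suppose that the point spanned by $u+qv$ is not $\tau$-rational but lies on a $\tau$-rational line $m$. By ($*$), all the vectors $u_i+qv_i$ lie in $m$. Two of them are independent, since the point is not $\tau$-rational. So $m$ belongs to one of finitely many $\tau$-rulings that do not depend on $q$. These contain finitely many chosen lines with support $\tau$, and each of those meets $\ell_F$ at most once. This settles (c).

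Let $s_F$ be a dyadic segment on $\ell_F$ that avoids all points of kinds (a)--(c). Suppose that a dyadic point $x$ of $s_F$ lies on $s_{F'}$, where $F'\neq F$ has support $\sigma'$. By (a), the support of $x$ is $\sigma$. By Step 1, $\sigma$ and $\sigma'$ are comparable. But $\sigma\subsetneq\sigma'$ is excluded by (a) for $F'$, the case $\sigma=\sigma'$ by (b) for the later of the two frames, and $\sigma'\subsetneq\sigma$ by (c) for $F$.
\end{proof}

\subsection{Structures that contain a triangle}

\begin{defi}
Let $F$ be a frame in $T$, and put $G:=\{s\geq0\mid\gamma(s,0)\in T\}$. We call $F$ \emph{closed} if the following conditions hold.
\begin{enumerate}
\item $\gamma(G^2)\subseteq T$.
\item $G$ is closed under sums, nonnegative differences and halving.
\item Every point of $T$ between two points of $\gamma(G^2)$ belongs to $\gamma(G^2)$.
\end{enumerate}
A closed frame is \emph{full} if $G=[0,\infty)$, and \emph{thin} otherwise.
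\end{defi}

Being closed is a first-order property. Indeed, by \eqref{add}, condition (1) says that for all $x,y$ on the axis there is $v$ with $\mi{point}(x,y,v)$. Given (1), the formula $\mi{add}$ defines the graph of addition restricted to $G$, and
\[
\mi{inside}_F(v):=\exists x\exists y\bigl(\mi{axis}(x)\wedge\mi{axis}(y)\wedge\mi{point}(x,y,v)\bigr)
\]
defines $\gamma(G^2)$. So (2) and (3) can be expressed as well.

\begin{lem}\label{thin}
Let $s$ be a dyadic segment of a thin frame $F$. The dyadic points of $s$ belong to $T$ and satisfy $\mi{inside}_F$, but no subsegment of $s$ is included in $T$.
\end{lem}
\begin{proof}
We have $0,1\in G$, so $\D\subseteq G$ by (2). The first claim now follows from (1). If a subsegment were included in $T$, then by (3) the set $G$ would include a nondegenerate interval. By (2), the frame would be full.
\end{proof}

\begin{thm}\label{triangle}
If $T\subseteq\R^n$ includes a triangle, then $\Th(T)$ is $\Pi^2_1$-hard. If $T$ is moreover definable without parameters in second-order arithmetic, then $\Th(T)$ is $\Pi^2_1$-complete.
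\end{thm}
\begin{proof}
Order $T\cap[x,y]$ by putting $u\leq v$ iff $\beta(x,u,v)$. Let the first-order formula $\mi{gap}(x,y)$ say that $P\cap[x,y]$ has no least upper bound in this order. For a sentence $\varphi$ in the vocabulary of $(\mf{H},Q)$, let $\varphi^*$ state that every closed frame $F$ has one of the following properties.
\begin{enumerate}
\item[(i)] Some frame $F'$ whose five points satisfy $\mi{inside}_F$ satisfies $\varphi^{F'}$.
\item[(ii)] Some points $x,y$ that satisfy $\mi{inside}_F$ satisfy $\mi{gap}(x,y)$.
\end{enumerate}
By Corollary \ref{halfline} and Lemma \ref{upper}, it suffices to show that $\varphi^*$ is satisfiable over $T$ iff $\varphi$ is satisfiable over $\mf{H}$.

Suppose that $(T,\beta,P)\models\varphi^*$. Take a frame $F$ whose triangle is included in $T$. It is closed, and (ii) fails by the completeness of $\R$. So (i) holds for some $F'$, whose triangle is again included in $T$. By \eqref{faithful}, $\varphi$ is satisfiable over $\mf{H}$.

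Conversely, suppose that $(\mf{H},Q)\models\varphi$. Fix a countable dense subset of each plane. Consider the family of triangles $\Delta\subseteq T$ whose vertices lie in the set fixed for their plane. Every triangle included in $T$ includes a member of this family. Take segments $s_\Delta$ from Lemma \ref{generic}. For each $\Delta$, choose a frame $F_\Delta$ in $\Delta$ whose side $[o,a]$ is $s_\Delta$, and put $P_\Delta:=\gamma_{F_\Delta}(Q\times\{0\})\subseteq s_\Delta$.

Now let $F$ be a thin frame, and take $s_F$ from Lemma \ref{selection}. If $s_F$ meets $s_\Delta$, then $s_F$ does not lie in the plane of $\Delta$. Otherwise a subsegment of it would lie in $\Delta\subseteq T$, contrary to Lemma \ref{thin}. By Lemma \ref{generic}, $s_F$ therefore meets $\bigcup_\Delta s_\Delta$ in at most $2n$ points. Choose a dyadic subsegment $[x_F,y_F]$ of $s_F$ that avoids these points. By Lemma \ref{thin}, it has an interior point $z_F\notin T$. Let $P_F\subseteq T$ be the set of dyadic points of $s_F$ between $x_F$ and $z_F$.

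Let $P$ be the union of all the sets $P_\Delta$ and $P_F$. The segments $s_\Delta$ are disjoint from each other and from all $[x_F,y_F]$. By Lemma \ref{selection}, $P_{F'}$ misses $s_F$ whenever $F'\neq F$. Consequently,
\[
P\cap s_\Delta=P_\Delta\qquad\text{and}\qquad P\cap[x_F,y_F]=P_F.
\]
If $F$ is full, the set defined by $\mi{inside}_F$ includes some $\Delta$, and (i) holds with $F'=F_\Delta$ by \eqref{faithful}. If $F$ is thin, the upper bounds of $P_F$ in $T\cap[x_F,y_F]$ are the points of this set beyond $z_F$. There is no least one, so (ii) holds. Hence $(T,\beta,P)\models\varphi^*$.
\end{proof}

For example, the theory of the unit cube $[0,1]^3$ is $\Pi^2_1$-complete. For convex sets we obtain a dichotomy.

\begin{cor}
Let $T\subseteq\R^n$ be nonempty and convex. If $T$ lies on a line, then $\Th(T)$ is decidable. Otherwise $\Th(T)$ is $\Pi^2_1$-hard.
\end{cor}
\begin{proof}
In the first case $(T,\beta)$ is isomorphic to a point or an interval of $\R$, and $\Th(T)$ reduces by relativization to the decidable monadic $\Pi^1_1$-theory of $(\R,\leq)$ \cite{BG}. In the second case $T$ includes a triangle.
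\end{proof}

\section{Fragments with restricted quantifier alternation}\label{prefixes}

In this section we determine the complexity of the alternation fragments of $\Th(\R^n)$ for a fixed $n\geq2$. The lemmas are stated in terms of satisfiability, so their prefixes are dual to those in the theorem.

\begin{lem}\label{decidable}
Satisfiability over $\R^n$ is decidable for existential sentences and for universal sentences. For $\exists^*\forall^*$-sentences it is in $\Sigma^1_1$.
\end{lem}
\begin{proof}
Let $\psi(\bar z)$ be quantifier-free. The statement that $\psi(\bar z)$ holds for some $P$ is a finite disjunction over truth values for the atoms $P(z_i)$, in which variables with different values are required to be distinct. So it is expressible without $P$. By Tarski's theorem, this settles the existential case.

For the universal case we use Gallai's theorem \cite{GRS}: for every finite colouring of $\R^n$ and every finite $V\subseteq\R^n$, some homothetic copy of $V$ is monochromatic. Suppose that a universal sentence fails both for $P=\emptyset$ and for $P=\R^n$, and let $V$ contain a counterexample for each. For any $P$, some homothetic copy of $V$ lies inside $P$ or inside $\overline P$. Homotheties are automorphisms of $(\R^n,\beta)$, so the sentence fails for $P$. It thus suffices to test the two trivial predicates, which Tarski's theorem allows us to do.

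Finally consider $\exists\bar x\forall\bar y\,\psi$. For fixed $\bar a$, the instances $\psi(\bar a,\bar b)$ are propositional formulae in the atoms $P(z)$, $z\in\R^n$. By propositional compactness, some $P$ satisfies them all iff, for each $m$, any $m$ of them are jointly satisfiable. By the first paragraph, the latter property is expressed by a formula $\theta_m(\bar a)$ without $P$. Quantifier elimination \cite{Tarski} effectively turns $\theta_m$ into a Boolean combination of integer polynomial inequalities in the coordinates of $\bar a$. Its truth is therefore arithmetical in $\bar a$, uniformly in $m$ and $\psi$. Hence $\exists\bar a\,\forall m\,\theta_m(\bar a)$ is a $\Sigma^1_1$ property of $\psi$.
\end{proof}

A recurrence condition normally calls for a $\forall\exists$ alternation. We avoid it by guessing one real number whose nonterminating binary expansion lists the occurrences of the recurring tile.

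\begin{lem}\label{recurrence}
Satisfiability over $\mf{H}$ is $\Sigma^1_1$-hard for conjunctions of an existential and a universal sentence.
\end{lem}
\begin{proof}
Let $t_1,\dots,t_{m-1}$ be an input to the recurrent tiling problem. We first use predicates $X_1,\dots,X_m$, and write $G(y):=\bigvee_{i<m}X_i(y)$. The existential sentence is $\exists x\,(0<x\leq1\wedge X_m(5+x))$. The universal sentence states the following.
\begin{enumerate}
\item $G(4)$ holds, and $X_1,\dots,X_{m-1}$ are pairwise disjoint.
\item If $X_i(y)$ with $i<m$, then $X_j(2y)$ for some tile $t_j$ that fits to the right of $t_i$, and $X_l(3y)$ for some tile $t_l$ that fits above $t_i$.
\item Let $G(y)$, $0<x\leq1$ and $X_m(y+1+x)$. If $2x\leq1$, then $X_m(3y+1+2x)$. If $2x>1$, then $X_m(3y+2x)$ and $X_1(y)$.
\end{enumerate}
In a model, (1) and (2) give a tiling in which position $(i,j)$ is represented by $4\cdot2^i3^j$. Let $\xi_0$ witness the existential sentence. Let $\xi_{j+1}$ be whichever of $2\xi_j$ and $2\xi_j-1$ lies in $(0,1]$. By (3), $X_m(4\cdot3^j+1+\xi_j)$ holds for all $j$. A positive number cannot be doubled forever within $(0,1]$. So $2\xi_j>1$ for infinitely many $j$, and for these $j$ the tile at $(0,j)$ is $t_1$.

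Conversely, take a recurrent tiling, and define $X_1,\dots,X_{m-1}$ from it. Let $\varepsilon_j$ be $1$ if the tile at $(0,j)$ is $t_1$, and $0$ otherwise. By recurrence, $\xi_j:=\sum_{i\geq0}\varepsilon_{j+i}2^{-i-1}$ lies in $(0,1]$. We have $2\xi_j=\varepsilon_j+\xi_{j+1}$, so $2\xi_j>1$ iff $\varepsilon_j=1$. Put $X_m:=\{4\cdot3^j+1+\xi_j\mid j\in\N\}$. Since $G$ consists of multiples of $4$, the premise of (3) forces $y=4\cdot3^j$ and $x=\xi_j$ for some $j$. Thus both sentences hold.

To use one predicate, let $M:=2m+1$ and replace $X_i(x)$ by $Q(Mx)\wedge Q(Mx+i)$. A model of the new sentences yields a model of the old ones. In the model just constructed, the $X_i$ are disjoint, and distinct points of their union are at distance at least $1$. Let $Q:=\bigcup_i\{Mz,Mz+i\mid z\in X_i\}$. Two points of $Q$ at distance at most $m$ come from the same $z$, so the substituted formulae define exactly the sets $X_i$. Now apply Theorem \ref{harel}.
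\end{proof}

\begin{lem}\label{mark}
There are an existential formula $\mi{mark}(F)$ that implies that $F$ is a frame, a frame $F_0$ in $\R^n$, and a finite set $M$ disjoint from the axis of $F_0$, with the following property. For each subset $Z$ of that axis, $F_0$ is the only tuple that satisfies $\mi{mark}$ in $(\R^n,\beta,M\cup Z)$.
\end{lem}
\begin{proof}
Let $\mi{mark}(F)$ say that $F$ is a frame and that the lines $oa$, $ob$, $ab$, $de$ contain at least $11$, $9$, $7$, $5$ points of $P$, respectively. In any frame these four lines are distinct, and their intersections determine the frame. Choose any $F_0$. Let $M$ consist of exactly these numbers of points on its four lines, with no point on two of the lines or on the axis. Then the last three lines contain at most $10$, $8$ and $6$ points of $M\cup Z$, and any line other than the four contains at most $4$. So the four lines of a marked frame are, one after another, forced to be those of $F_0$.
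\end{proof}

\begin{thm}\label{alternation}
Let $n\geq2$. Membership in $\Th(\R^n)$ is
\begin{enumerate}
\item decidable for $\exists^*$-sentences and for $\forall^*$-sentences,
\item $\Pi^1_1$-complete for $\forall^*\exists^*$-sentences, and already for Boolean combinations of universal sentences,
\item $\Pi^2_1$-complete for $\exists^*\forall^*$-sentences, and for every larger alternation class.
\end{enumerate}
\end{thm}
\begin{proof}
Lemmas \ref{decidable} and \ref{upper} give (1) and the upper bounds.

Over $\R^n$, the translation $\varphi\mapsto\varphi^F$ can be made to preserve alternation classes. Indeed, by naming the values of terms, we can write a quantifier-free formula existentially so that $+$ occurs only in positive atoms $x+y=z$. Since $\mi{add}$ is existential, the formula has an existential translation. Applying this to its negation gives a universal translation as well.

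If $\varphi$ is a $\forall^*\exists^*$-sentence, then so is, up to equivalence,
\[
\exists F\,\mi{mark}(F)\ \wedge\ \forall F\bigl(\mi{mark}(F)\rightarrow\varphi^F\bigr).
\]
If $\varphi=\varphi_1\wedge\varphi_2$ with $\varphi_1$ existential and $\varphi_2$ universal, then
\[
\exists F\bigl(\mi{mark}(F)\wedge\varphi_1^F\bigr)\ \wedge\ \forall F\bigl(\mi{mark}(F)\rightarrow\varphi_2^F\bigr)
\]
is again such a conjunction. In both cases, a model of the new sentence yields a model of $\varphi$ by \eqref{faithful}. If $(\mf{H},Q)\models\varphi$, then $P:=M\cup\gamma_{F_0}(Q\times\{0\})$ satisfies the new sentence by Lemma \ref{mark}. The lower bounds now follow from Corollary \ref{halfline} and Lemma \ref{recurrence} by taking negations.
\end{proof}

\section{Conclusions}

We have shown that for $n\geq2$, the first-order theory of the unary expansion class of $(\R^n,\beta)$ is $\Pi^2_1$-complete. This settles the complexity of the monadic $\Pi^1_1$-theory of the affine real plane. The full complexity is present in the modal logic of betweenness with one letter, and in the $\exists^*\forall^*$ fragment. For arbitrary sets $T\subseteq\R^n$ we have obtained two lower bounds, each optimal for its class.
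\begin{enumerate}
\item If $T$ extends linearly in $\mathrm{2D}$, then $\Th(T)$ is $\Pi^1_1$-hard.
\item If $T$ includes a triangle, then $\Th(T)$ is $\Pi^2_1$-hard.
\end{enumerate}

Our modal reduction uses unbounded flats and the completeness of $\R$. It leaves open the complexity of the modal logics of $(\Q^2,\beta)$ and of bounded convex regions. It also uses both arguments of the modality, and sets as complicated as Cantor sets. A search for decidable logics of regions might therefore turn to the unary convexity operator $X\cdot X$, or to valuations restricted to simple regions.

\end{document}
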